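\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\bwt}{\mathsf{bwt}}
\newcommand{\lcp}{\mathrm{lcp}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\alt}{\mathrm{alt}}

\title{The BWT-run Sensitivity of Morphisms\\ over Arbitrary Alphabets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how much a morphism can increase the number $r$ of equal-letter runs in the Burrows--Wheeler Transform (BWT). For every morphism between finite alphabets, injective or not, the largest additive increase on words of length $n$ is $O(1)$, $\Theta(\sqrt n)$, or $\Theta(n)$, and we characterize the three classes combinatorially. This extends a theorem of Fici, Romana, Sciortino and Urbina, which identifies the bounded class among binary injective morphisms. We also prove that the multiplicative increase is bounded exactly for the morphisms that preserve or reverse the lexicographic order, and is $\Omega(\log n)$ for all others. The class of a given morphism can be computed in linear time.
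\end{abstract}

\section{Introduction}

A morphism rewrites a text by replacing each letter with a fixed word. Variable-length codes, changes of alphabet and the substitutions of combinatorics on words are all of this form~\cite{BPR,Lothaire}. It is therefore useful to know which properties of a text survive a morphism. This has been studied, for instance, for the lexicographic order~\cite{Richomme} and for the number of occurrences of a factor~\cite{Kishi}.

The property considered here is compressibility under the Burrows--Wheeler Transform (BWT)~\cite{BW}. The number $r(w)$ of equal-letter runs in the BWT of a word $w$ governs the size of indexes for repetitive collections, such as the $r$-index~\cite{GNP}. This measure is fragile. One edit can multiply it by $\Omega(\log n)$ or add $\Omega(\sqrt n)$ to it~\cite{Giuliani}, and reversing the text can add $\Omega(n)$~\cite{Bannai}. Worst-case changes of this kind are called sensitivities~\cite{Akagi}.

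For a morphism $\mu$, the additive sensitivity $AS_\mu(n)$ and the multiplicative sensitivity $MS_\mu(n)$ are the largest difference and the largest ratio between $r(\mu(w))$ and $r(w)$ over words of length $n$. Their study is due to Fici, Romana, Sciortino and Urbina~\cite{FRSU23,FRSU25}. The main theorem of~\cite{FRSU25} states that a \emph{binary injective} morphism has bounded $AS_\mu$ if and only if it maps primitive words to primitive words. In the other case their proof gives an increase of $\Omega(\sqrt n)$, without a matching upper bound. They decide the condition in quadratic time. They also sketch a proof that $MS_\mu$ is bounded for binary morphisms, and give a ternary morphism for which it is not. Larger alphabets and faster algorithms are left open.

In this paper we find the order of growth of $AS_\mu$ for every morphism over every finite alphabet (Theorem~\ref{thm:main}). Apart from the trivial cyclic morphisms, it depends on three properties. A morphism is \emph{monotone} if it preserves or reverses the lexicographic order. It is \emph{right-marked} if, up to conjugation, the images of the letters end with distinct letters. It is \emph{almost recognizable} if it preserves primitivity and does not identify two primitive circular words, except possibly the smallest and the largest letter. If one of the first two properties fails, then $AS_\mu(n)=\Theta(n)$. If both hold, then $AS_\mu$ is bounded when the third holds and is $\Theta(\sqrt n)$ when it does not.

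On two letters the first two properties are automatic, so the lower bound of~\cite{FRSU25} is tight. On three letters all three rates already occur among primitivity-preserving morphisms.

We further prove that $MS_\mu$ is bounded if and only if $\mu$ is monotone, and that otherwise $MS_\mu(n)=\Omega(\log n)$ (Theorem~\ref{thm:mult}). The upper bound comes from a short conservation argument, which also gives a complete proof of the binary case. All these conditions can be tested in linear time (Theorem~\ref{thm:algo}).

Section~\ref{sec:prelim} fixes the notation, and Section~\ref{sec:comb} studies the three properties. Section~\ref{sec:sens} defines the sensitivity functions. Sections~\ref{sec:add} and~\ref{sec:mult} treat the additive and the multiplicative case, and Section~\ref{sec:final} lists what remains open. Two auxiliary lemmas are proved in the Appendix.

\section{Preliminaries}\label{sec:prelim}

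\paragraph*{Basics}
Throughout, $\Sigma=\{a_1<\dots<a_\sigma\}$, with $\sigma\ge2$, and $\Gamma$ are finite ordered alphabets. Positions in a word are numbered from $0$. The set $\Sigma^\omega$ of infinite words is ordered lexicographically, and $u^\omega=uuu\cdots$. For finite or infinite words, $\lcp(u,v)$ is the length of the longest common prefix. We write $u\ll v$ if $u$ and $v$ have a mismatch and $u$ has the smaller letter at the first one. Two words \emph{diverge} if $u\ll v$ or $v\ll u$.

We write $u\sim v$ if $u$ and $v$ are \emph{conjugate}, that is, rotations of each other. A non-empty word is \emph{primitive} if it is not a power of a shorter word. A \emph{Lyndon word} is a primitive word that is the least of its rotations. We use three standard facts~\cite{Lothaire}. Two words commute if and only if they are powers of one word. If $u<v$ are Lyndon words, then so is $uv$. Two periodic infinite words with periods $k$ and $k'$ that agree on their first $k+k'$ letters are equal (Fine and Wilf).

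\paragraph*{Morphisms}
We specify a morphism $\mu:\Sigma^*\to\Gamma^*$ by its \emph{images}, as in $\mu=(\mu(a_1),\dots,\mu(a_\sigma))$. Its size is $|\mu|=\sum_c|\mu(c)|$. Discarding unused letters, we have $|\Gamma|\le|\mu|$. The morphism is \emph{non-erasing} if no image is empty, and \emph{primitivity-preserving} if it maps primitive words to primitive words. It is \emph{cyclic} if all images are powers of one word, and \emph{acyclic} otherwise.

An acyclic morphism has two letters $c<c'$ whose images do not commute. We fix such letters and always write $P=cc'$ and $Q=c'c$. Thus $P\ll Q$, and $\mu(P),\mu(Q)$ are distinct words of equal length.

\paragraph*{Burrows--Wheeler transform}
A non-empty word $v$ has one \emph{row} for each position $i$, taken modulo $|v|$. The \emph{content} of row $i$ is the infinite word $v[i]v[i+1]\cdots$, and its \emph{letter} is $v[i-1]$. Rows with equal contents have equal letters. The word $\bwt(v)$ lists the letters of the rows in order of content, and $r(v)$ is its number of equal-letter runs. We set $r(\varepsilon)=0$. The value $r(v)$ is unchanged by rotating $v$, by taking a power of $v$, and by reversing the order of the alphabet. For another order $\prec$ of the alphabet we write $\bwt_\prec$ and $r_\prec$.

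A \emph{change} of a word $B$ is a pair of adjacent distinct letters, and $\ch(B)$ is the number of changes. Hence $r(v)=\ch(\bwt(v))+1$. Deleting letters never increases $\ch$. We will use the following observation.
\begin{equation}\label{eq:sub}
\parbox{0.86\textwidth}{If $c_1f_1,\dots,c_kf_k$ are factors of $v^\omega$, where the $c_i$ are letters and $f_1\ll\dots\ll f_k$, then $c_1\cdots c_k$ is a subsequence of $\bwt(v)$.}
\end{equation}

\section{Combinatorial properties of morphisms}\label{sec:comb}

\subsection{Monotone morphisms}

\begin{definition}
A morphism $\mu$ is \emph{increasing} if there are no words $u\ll v$ with $\mu(v)\ll\mu(u)$. It is \emph{decreasing} if there are no words $u\ll v$ with $\mu(u)\ll\mu(v)$. It is \emph{monotone} if it is increasing or decreasing.
\end{definition}

Cyclic morphisms are trivially monotone. A non-erasing morphism is increasing exactly when $y\le y'$ implies $\mu(y)\le\mu(y')$ on $\Sigma^\omega$. Reversing the order of $\Gamma$ exchanges increasing and decreasing morphisms.

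\begin{lemma}\label{lem:inj}
An acyclic monotone morphism is injective, and in particular non-erasing.
\end{lemma}
\begin{proof}
Let $\mu(u)=\mu(v)$ with $u\ne v$. If $u$ and $v$ do not diverge, some letter $c$ has an empty image, and we replace them by $cd$ and $dc$ for a letter $d\neq c$. So we may assume $u\ll v$. Then $uP\ll vQ$ and $uQ\ll vP$. The morphism preserves the order of one of these pairs and reverses the order of the other.
\end{proof}

It follows, by comparing $uv$ with $vu$, that the acyclic monotone morphisms are the abelian order-preserving and abelian order-reversing morphisms of~\cite{FRSU23}. It is proved there that every acyclic binary morphism is one of these, hence monotone.

Order-preserving morphisms were characterized by Richomme~\cite{Richomme}. The next lemma is a test of the same kind for our non-strict notion.

\begin{lemma}\label{lem:test}
Let $\mu$ be non-erasing, $A=\mu(a_1)^\omega$ and $B=\mu(a_\sigma)^\omega$. Then $\mu$ is increasing if and only if $A\le B$ and $\mu(a_i)B\le\mu(a_{i+1})A$ for all $i<\sigma$.
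\end{lemma}
\begin{proof}
Necessity is clear. Conversely, the conditions give
\[A=\mu(a_1)A\le\mu(a_1)B\le\mu(a_2)A\le\dots\le\mu(a_\sigma)B=B.\]
So prepending an image maps the closed interval $[A,B]$ into itself, and therefore $\mu(\Sigma^\omega)\subseteq[A,B]$. For $i<j$ and $y,y'\in\Sigma^\omega$ we get $\mu(a_iy)\le\mu(a_i)B\le\mu(a_j)A\le\mu(a_jy')$.
\end{proof}

A morphism that is not monotone can imitate the exchange of two letters out of three.

\begin{lemma}\label{lem:triple}
If $\mu$ is not monotone, there are words $p_1\ll p_2\ll p_3$ with $\mu(p_1)\ll\mu(p_3)\ll\mu(p_2)$.
\end{lemma}
\begin{proof}
Take $u\ll u'$ with $\mu(u)\ll\mu(u')$, and $v\ll v'$ with $\mu(v')\ll\mu(v)$. Let $p_1=u$, $p_2=u'v$ and $p_3=u'v'$.
\end{proof}

\subsection{Right-marked morphisms}

Let $\mu$ be acyclic and non-erasing. As long as all images end with the same letter, move that letter to the front of each image. This process stops, since otherwise the left-infinite words $\cdots\mu(c)\mu(c)$ would all be equal and $\mu$ would be cyclic. Call the resulting morphism $\bar\mu$. Then $\bar\mu(w)\sim\mu(w)$ for every finite word $w$, and there is a word $t$ with $\bar\mu(y)=t\mu(y)$ for every infinite word $y$. In particular $r(\bar\mu(w))=r(\mu(w))$, and $\bar\mu$ is monotone if and only if $\mu$ is.

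\begin{definition}
An acyclic morphism $\mu$ is \emph{right-marked} if it is non-erasing and the images of $\bar\mu$ end with pairwise distinct letters.
\end{definition}

This is one half of the definition of a marked morphism in~\cite{LP}. Every acyclic binary morphism is right-marked.

\subsection{Almost recognizable morphisms}

\begin{definition}
A morphism $\mu$ is \emph{almost recognizable} if it is primitivity-preserving and, whenever primitive words $p\not\sim q$ satisfy $\mu(p)\sim\mu(q)$, we have $\{p,q\}=\{a_1,a_\sigma\}$.
\end{definition}

Forbidding the exceptional pair too would give the recognizable morphisms of~\cite{FRSU25}, that is, the circular codes. The property is unaffected by passing from $\mu$ to $\bar\mu$.

We analyze it with the \emph{flower automaton}~\cite{BPR} of a non-erasing morphism $\mu$. Its states are $0$ and the pairs $(c,j)$ with $c\in\Sigma$ and $0<j<|\mu(c)|$, so there are at most $|\mu|$ of them. For each $c$ it has a \emph{petal}, the closed path $0\to(c,1)\to(c,2)\to\dots\to0$ labeled $\mu(c)$. A state $s\neq0$ has a single incoming edge, whose label we call $\lambda(s)$. Let $\hat s$ be the label of the shortest path from $s$ to $0$. The labels of the infinite paths from $s$ form the set
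\[Y_s=\hat s\,\mu(\Sigma^\omega).\]

For the rest of this subsection, assume that the images of $\mu$ end with pairwise distinct letters. Then $\mu$ is injective, and no state has two incoming edges with the same label. The \emph{pair graph} $G$ has as vertices the ordered pairs of distinct states. It has an edge $(s,s')\to(t,t')$ labeled $c$ if the automaton has edges $s\to t$ and $s'\to t'$ labeled $c$. Two equally labeled paths that start at distinct states never meet, so they form a path of $G$. Put $K=|\mu|^2$, which exceeds the number of vertices.

Every vertex of $G$ has at most one incoming edge. Indeed, one of its two states is non-zero and fixes the label, and the label fixes both edges. Hence a vertex $(s,s')$ lies on at most one cycle. If it lies on one, let $z_{s,s'}$ be the periodic infinite word read around the cycle from $(s,s')$. For a periodic word $z=u^\omega$, let $e(z)$ be the last letter of $u$.

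\begin{lemma}\label{lem:sync}
Let $s\ne s'$ be states.
\begin{enumerate}
\item Every infinite path of $G$ runs around a cycle from its start.
\item If $x\in Y_s$, $x'\in Y_{s'}$ and $\lcp(x,x')\ge K$, then $(s,s')$ lies on a cycle and $\lcp(x,z_{s,s'})\ge\lcp(x,x')-K$.
\item If $(s,s')$ lies on a cycle, then every non-zero state $t\in\{s,s'\}$ has $\lambda(t)=e(z_{s,s'})$.
\end{enumerate}
\end{lemma}
\begin{proof}
A path of length $\ell\ge K$ repeats a vertex within its last $K$ steps, and that vertex lies on a cycle. Since incoming edges are unique, the whole path up to that vertex follows the cycle. This proves the first two items. For the third, both letters are the label of the edge entering $(s,s')$.
\end{proof}

Each cycle of $G$ contains a vertex $(0,s)$. From there, each coordinate traverses a periodic sequence of petals. Thus there are primitive words $p,q$ such that
\begin{equation}\label{eq:cycle}
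z_{0,s}=\mu(p^\omega)=\hat s\,\mu(q^\omega),\qquad s\neq0\text{ lies in the petal of the last letter of }q.
\end{equation}
Up to conjugacy, $p$ and $q$ depend only on the cycle. We call the cycle \emph{extremal} if $\{p,q\}=\{a_1,a_\sigma\}$.

\begin{lemma}\label{lem:extremal}
The morphism $\mu$ is almost recognizable if and only if every cycle of $G$ is extremal.
\end{lemma}
\begin{proof}
Let $\mu$ be almost recognizable, and take a cycle as in~\eqref{eq:cycle}. Then $\mu(p)^\omega$ is the content of a row of $\mu(q)$ that starts strictly inside an image. As $\mu(p)$ and $\mu(q)$ are primitive, they are conjugate. If $p\sim q$, then $\mu(p)^\omega$ is also the content of a row of $\mu(q)$ that starts at the beginning of an image, which contradicts the primitivity of $\mu(q)$. Hence $p\not\sim q$, and the cycle is extremal.

Conversely, let all cycles be extremal, and let $p,q$ be primitive. Suppose that either (a) $q=p$ and $\mu(p)$ is not primitive, or (b) $p\not\sim q$ and $\mu(p)\sim\mu(q)$. Then some row of $\mu(q)$, different from row $0$ in case (a), has content $\mu(p)^\omega$. It does not start at the beginning of an image, for then $\mu(q')=\mu(p)$ for a rotation $q'\ne p$ of $q$, against injectivity. So $\mu(p)^\omega$ labels an infinite path from $0$ through the petals of $p$, and one from a state $s\ne0$ through the petals of $q$. By Lemma~\ref{lem:sync} they run around a cycle of $G$, whence $\{p,q\}=\{a_1,a_\sigma\}$. This excludes (a) and is the required conclusion in (b).
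\end{proof}

\section{The sensitivity functions of a morphism}\label{sec:sens}

\begin{definition}[\cite{FRSU25}]
The \emph{additive} and \emph{multiplicative sensitivity functions} of $\mu$ are
\[AS_\mu(n)=\max_{w\in\Sigma^n}\bigl(r(\mu(w))-r(w)\bigr),\qquad MS_\mu(n)=\max_{w\in\Sigma^n}\frac{r(\mu(w))}{r(w)}.\]
\end{definition}

Implied constants may depend on $\mu$. We always have $AS_\mu(n)\le|\mu|\,n$. If $\mu$ is cyclic, then $r(\mu(w))\le|\mu|$, so both functions are bounded.

Our lower bounds hold for all large $n$, and not only along a subsequence, thanks to the next lemma. Its first part is a variant of a result of~\cite{Giuliani} on prepending a letter to a Lyndon word. The proof is in the Appendix.

\begin{lemma}\label{lem:pad}
If $L$ is a Lyndon word and $a$ is the least letter of the alphabet, then $r(a^jLL)\le r(L)+4$ for all $j\ge0$. Consequently, for every $w\in\Sigma^+$ and $n\ge2|w|$ there is $w'\in\Sigma^n$ such that $r(w')\le r(w)+4$ and $r(\mu(w'))\ge r(\mu(w))$ for every morphism $\mu$.
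\end{lemma}

Let $\mu$ be non-erasing. The word $w$ defines a closed path in the flower automaton labeled $\mu(w)$, and this path gives each row of $\mu(w)$ a \emph{state}. A row of state $s$ has its content in $Y_s$, and if $s\ne0$ its letter is $\lambda(s)$. Rows of state $0$ are called \emph{aligned}. They correspond to the rows of $w$, a content $y$ becoming $\mu(y)$.

If $\mu$ is acyclic and increasing, then by Lemma~\ref{lem:inj} distinct rotations of $w$ have distinct images, all of the same length. So the aligned rows are sorted exactly as the rows of $w$. If moreover the images end with distinct letters, the aligned rows spell $\bwt(w)$ up to a renaming of the letters.

\section{Classification of the additive sensitivity}\label{sec:add}

We begin with morphisms that are monotone and right-marked. In the next two proofs we replace $\mu$ by $\bar\mu$ and reverse the order of $\Gamma$ if necessary. Thus $\mu$ is increasing and its images end with distinct letters.

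In~\cite{FRSU25}, the increase is bounded by grouping rows according to a prefix of fixed length that reveals the factorization. By Lemma~\ref{lem:sync}, this can fail only near finitely many periodic words. The first proposition bounds what happens there.

\begin{proposition}\label{prop:upper}
If $\mu$ is monotone and right-marked, then $AS_\mu(n)=O(\sqrt n)$. If it is also almost recognizable, then $AS_\mu(n)=O(1)$.
\end{proposition}
\begin{proof}
Let $w\in\Sigma^n$ and $v=\mu(w)$. Each change of $\bwt(v)$ is a pair of consecutive rows with different letters, hence different contents. At most $r(w)-1$ changes consist of two aligned rows, and none consists of two rows of the same non-zero state. At most $|\Gamma|^K$ changes consist of rows whose contents have $\lcp$ less than $K$.

By Lemma~\ref{lem:sync}, each remaining change consists of an aligned row and a row of a state $s\neq0$ such that $(0,s)$ lies on a cycle. We fix $s$ and count these changes. Put $z=z_{0,s}$, and let $x\in Y_0$ and $x'\in Y_s$ be the contents of the two rows. The row of state $s$ has letter $e(z)$, so the aligned row does not. In particular $x\ne z$.

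Suppose that the cycle is extremal. Since $\mu$ is increasing, \eqref{eq:cycle} shows that $z$ is the minimum of one of the sets $Y_0,Y_s$ and the maximum of the other. So $z$ lies weakly between $x$ and $x'$. This happens for at most two changes. By Lemma~\ref{lem:extremal}, the second claim follows.

For an arbitrary cycle, let $\ell=\lcp(x,z)$. Lemma~\ref{lem:sync} gives $\lcp(x,x')\le\ell+K$. So the change is at one of the two ends of the block of rows that share the first $\ell+K+1$ letters of $x$. Given $\ell$, there are at most $|\Gamma|^{K+1}$ choices for these letters. Each value of $\ell$ therefore accounts for at most $2|\Gamma|^{K+1}$ changes.

It remains to count the values of $\ell$. Let $\rho$ be the length of the cycle, which is a period of $z$. Call a position $i$ \emph{good} if $v[i]=v[i+\rho]$, with indices modulo $|v|$. If our aligned row is row $i$ and $\ell>\rho$, then $i,\dots,i+\ell-\rho-1$ are good. Position $i-1$ is not good, because $v[i-1]\ne e(z)=v[i+\rho-1]$. These stretches of good positions are thus disjoint for distinct $i$. Summing over the distinct values $\ell>\rho$ gives $\sum(\ell-\rho)\le|v|$. Hence there are $O(\sqrt{|v|})=O(\sqrt n)$ values.
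\end{proof}

For the matching lower bound we insert rows between blocks of the BWT that begin and end with the same letter. This mechanism is used in~\cite{FRSU25} for the morphisms $(a,b^k)$, with words from~\cite{Giuliani}. Here it is produced by any non-extremal cycle.

\begin{proposition}\label{prop:sqrt}
If $\mu$ is monotone and right-marked but not almost recognizable, then $AS_\mu(n)=\Omega(\sqrt n)$.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:extremal} there is a non-extremal cycle. Take $s$, $p$, $q$ and $z=z_{0,s}$ as in~\eqref{eq:cycle}. Either $a_\sigma\notin\{p,q\}$ or $a_1\notin\{p,q\}$. Reversing the orders of both alphabets if necessary, we assume the former.

\emph{The construction.} We have $p\ll a_\sigma^{|p|}$. One of the words $\mu(a_\sigma^{|p|}P)$ and $\mu(a_\sigma^{|p|}Q)$ is not a prefix of $z$, and it is then larger than $z$ because $\mu$ is increasing. Appending $K$ more letters to its preimage, we obtain a word $g$ beginning with $a_\sigma^{|p|}$ such that
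\[z\ll\mu(g)\quad\text{and}\quad|\mu(g)|>\ell_0+K,\qquad\text{where }\ell_0=\lcp(z,\mu(g)).\]
Let $d$ be a letter different from the last letter of $p$. For large $m$, choose words
\[t_m^-<t_{m+1}^-<\dots<t_{2m}^-<t_{2m}^+<\dots<t_{m+1}^+<t_m^+\]
of a common length $O(\log m)$, and let
\[w=h\prod_{i=m}^{2m}\bigl(d\,p^ig\,t_i^-\bigr)\bigl(d\,p^ig\,t_i^+\bigr),\]
where $h$ is defined as follows.
\begin{itemize}
\item If $q\not\sim p$, choose $g'$ with $\mu(q^\omega)\ll\mu(g')$ in the same way as $g$. Let $M=\lceil2m|\mu(p)|/|\mu(q)|\rceil$ and $h=q^Mg'$.
\item If $p=p''p'$ and $q=p'p''$, let $h=\varepsilon$, $M=2m-1$ and $g'=p'g$. Then $p^{2m}g=p''q^Mg'$.
\end{itemize}
In both cases $|w|=\Theta(m^2)$, the word $w$ contains $q^Mg'$, and
\[\mu(q^\omega)\ll\mu(g'),\qquad M|\mu(q)|\ge(2m-1)|\mu(p)|.\]

\emph{The rows of $w$.} The displayed powers $p^i$, and the power $q^M$ in $h$ if present, have length $\Theta(m)$ and are separated by $O(\log m)$ letters. So a circular occurrence of $p^m$ overlaps one of them in $\Omega(m)$ positions. By the theorem of Fine and Wilf, for large $m$ this power is not the one in $h$. Since $p$ is primitive, the occurrence is in phase with a displayed $p^i$. It cannot extend over the preceding letter $d$ or over the following word $a_\sigma^{|p|}$, so it lies inside $p^i$.

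Therefore the rows beginning with $p^m$ form consecutive blocks $E_{2m},E_{2m-1},\dots,E_m$, in this order, where $E_j$ consists of the rows beginning with $p^jg$. The block $E_j$ has one row beginning with $p^jgt_i^\pm$ for each $i\ge j$ and each sign. Its first and last rows are those with $i=j$, and both have letter $d$.

\emph{The rows of $\mu(w)$.} Let $H_j$ be the set of aligned rows corresponding to $E_j$. Their contents begin with $\mu(p^jg)$, are larger than $z$, and share exactly $\ell_j=j|\mu(p)|+\ell_0$ initial letters with $z$.

For $0\le k<M$, the factor $q^Mg'$ provides a row of state $s$ whose content $x_k$ begins with $\hat s\mu(q^kg')$. By~\eqref{eq:cycle}, $x_k>z$ and $\lcp(x_k,z)=k|\mu(q)|+C$ for a constant $C$. Hence $\Omega(m)$ values of $k$ satisfy $\ell_m<\lcp(x_k,z)<\ell_{2m}$. These rows come after $H_{2m}$ and before $H_m$.

No $x_k$ begins with $\mu(p^jg)$ for $m\le j\le 2m$. Otherwise it would share more than $\ell_j+K$ letters with the content $x$ of a row of $H_j$, and Lemma~\ref{lem:sync} would give $\lcp(x,z)>\ell_j$. So each of our $\Omega(m)$ rows falls between $H_{j+1}$ and $H_j$ for some $j$. Then $\ell_j\le\lcp(x_k,z)\le\ell_{j+1}$, so each $j$ receives $O(1)$ of them.

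Thus, for $\Omega(m)$ values of $j$, a row with letter $\lambda(s)=e(z)$ lies between the last row of $H_{j+1}$ and the first row of $H_j$. These two rows are consecutive among the aligned rows, and both carry the last letter of $\mu(d)$. That letter differs from $e(z)$, which is the last letter of $\mu(p)$. Each such $j$ adds two changes to the copy of $\bwt(w)$ spelled by the aligned rows. So $r(\mu(w))\ge r(w)+\Omega(m)$, and Lemma~\ref{lem:pad} completes the proof.
\end{proof}

We turn to the remaining morphisms. Let $\Delta=\{1<2<3\}$, and let $\prec$ be the order $1\prec3\prec2$. We need one family of words over $\Delta$. They are de Bruijn words, whose BWT is a product of permutations of the alphabet~\cite{Higgins}. We obtain them in the Appendix by the classical method of joining cycles~\cite{Fredricksen}.

\begin{lemma}\label{lem:db}
For every $k\ge2$ there is a word $D_k\in\Delta^N$, where $N=3^k$, such that $\bwt(D_k)$ and $\bwt_\prec(D_k)$ differ in $O(N/k)$ positions from
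\[(123\;321\;123)^{N/9}\qquad\text{and}\qquad(132\;132\;312)^{N/9},\]
respectively. In particular, $r(D_k)=7N/9+o(N)$ and $r_\prec(D_k)=N-o(N)$.
\end{lemma}

The next lemma transfers words over $\Delta$ to an arbitrary acyclic morphism, which may be non-injective or erasing.

\begin{lemma}\label{lem:transfer}
Let $\mu$ be acyclic and let $c_1,c_2,c_3\in\Sigma$ be distinct. Let $p_1\ll p_2\ll p_3$ be words whose images under $\mu$ diverge pairwise, and order $\Delta$ by $i\lhd j\iff\mu(p_i)\ll\mu(p_j)$. There is an increasing right-marked morphism $\psi:\Delta^*\to\Sigma^*$ such that the following hold for all $D\in\Delta^+$.
\begin{enumerate}
\item $r(\mu(\psi(D)))\ge r_\lhd(D)$.
\item If $\mu(c_1)$ and $\mu(c_3)$ end with the same letter and $\mu(c_2)$ ends with another one, then $r(\mu(\psi(D)))\ge r_\lhd(D)+\nu$, where $\nu$ is the number of occurrences of $123$ and $321$ in $\bwt_\lhd(D)$.
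\end{enumerate}
\end{lemma}
\begin{proof}
For each $i\in\Delta$, the four words $\mu(tc_i)$ with $t\in\{P,Q\}^2$ are distinct and have equal length. Choose $S_i=\mu(t_ic_i)$ among them so that no $S_i$ is a suffix of another. This is possible by choosing in order of non-increasing length, since each earlier choice excludes at most one candidate.

Let $\alpha$ be the longest common suffix of $S_1,S_2,S_3$. The three letters preceding $\alpha$ are not all equal. If they are distinct, put $u=\varepsilon$. Otherwise exactly two of the words, say $S_i$ and $S_j$, have a longer common suffix. Let $\beta\alpha$ be the longest one, and choose $u$ so that $\mu(u)$ does not have period $|\beta|$. Such a $u$ exists because $\{P,Q\}^k$ has $2^k$ images of equal length, while at most $|\Gamma|^{|\beta|}$ words of a given length have period $|\beta|$.

Define $\psi(l)=u\,p_l\,t_l\,c_l$ for $l\in\Delta$. This morphism is increasing, and its images end with distinct letters. Put $\theta=\mu\circ\psi$ and $B=\bwt_\lhd(D)$. The words $\theta(l)=\mu(u)\mu(p_l)S_l$ diverge pairwise and are ordered according to $\lhd$.

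Consider the rows of $\theta(D)$ that start $|\alpha|$ letters before a boundary between images of $\theta$. Their contents are $\alpha\theta(y)$, where $y$ ranges over the contents of the rows of $D$. So they are sorted as the rows of $D$ under $\lhd$. If the letters preceding $\alpha$ are distinct, these rows spell a renaming of $B$, which proves item~1 in this case.

Otherwise they spell a renaming of the word $B'$ obtained from $B$ by identifying $i$ and $j$. Consider also the rows that start $|\beta\alpha|$ letters before the end of an image $\theta(i)$ or $\theta(j)$. In the same way, they spell a renaming of the word $B''$ obtained from $B$ by deleting the third letter.

Rows of the first family begin with $\alpha\mu(u)$, and rows of the second with $\beta\alpha\mu(u)$. These two words diverge, since otherwise $\mu(u)$ would have period $|\beta|$. The two families thus lie in disjoint intervals of the sorted rows, and
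\[\ch(\bwt(\theta(D)))\ge\ch(B')+\ch(B'').\]
Every change of $B$ survives in $B'$ or in $B''$, which proves item~1. In item~2 we have $\{i,j\}=\{1,3\}$, and each occurrence of $123$ or $321$ in $B$ gives one further change of $B''$.
\end{proof}

\begin{proposition}\label{prop:linear}
If an acyclic morphism $\mu$ is not monotone or not right-marked, then $AS_\mu(n)=\Omega(n)$.
\end{proposition}
\begin{proof}
Acyclic binary morphisms have both properties, so $\sigma\ge3$. We apply Lemma~\ref{lem:transfer} and take $w=\psi(D_k)$. Then $|w|=\Theta(N)$, and Proposition~\ref{prop:upper} applied to $\psi$ gives $r(w)\le7N/9+o(N)$.

If $\mu$ is not monotone, take $p_1,p_2,p_3$ from Lemma~\ref{lem:triple} and any three distinct letters. Then $\lhd$ is $\prec$, so $r(\mu(w))\ge N-o(N)$.

If $\mu$ is monotone, it is non-erasing, and we replace it by $\bar\mu$. The last letters of the images are then neither all equal nor all distinct. So there are letters $c_1,c_2,c_3$ as in item~2 of Lemma~\ref{lem:transfer}. Take $(p_1,p_2,p_3)=(PP,PQ,QP)$. By monotonicity, $\lhd$ is the order $<$ or its reverse. Lemma~\ref{lem:db} gives $\nu\ge N/3-o(N)$, so $r(\mu(w))\ge7N/9+N/3-o(N)$.

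In both cases $r(\mu(w))-r(w)=\Omega(N)$. Since $N$ ranges over the powers of $3$, Lemma~\ref{lem:pad} gives the bound for all large $n$.
\end{proof}

Propositions~\ref{prop:upper}, \ref{prop:sqrt} and~\ref{prop:linear} together yield our main result.

\begin{theorem}\label{thm:main}
Let $\mu:\Sigma^*\to\Gamma^*$ be any morphism. If $\mu$ is cyclic, then $AS_\mu(n)=O(1)$. If $\mu$ is acyclic, then
\[
AS_\mu(n)=\begin{cases}
O(1)&\text{if $\mu$ is monotone, right-marked and almost recognizable,}\\
\Theta(\sqrt n)&\text{if $\mu$ is monotone and right-marked, but not almost recognizable,}\\
\Theta(n)&\text{otherwise.}
\end{cases}
\]
In particular, $AS_\mu(n)=\Theta(n)$ for every acyclic morphism that is not injective.
\end{theorem}

\begin{corollary}
Every injective binary morphism that is not primitivity-preserving has $AS_\mu(n)=\Theta(\sqrt n)$.
\end{corollary}

\begin{example}
The following morphisms on $\{a<b<c\}$ are all primitivity-preserving.
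\begin{center}
\begin{tabular}{l|l|l}
$\mu$ & properties & $AS_\mu(n)$\\\hline
$(ac,b,ca)$ & monotone, right-marked, almost recognizable & $O(1)$\\
$(ab,ba,c)$ & monotone, right-marked, not almost recognizable & $\Theta(\sqrt n)$\\
$(ac,bc,d)$ & monotone, not right-marked & $\Theta(n)$\\
$(a,c,b)$ & right-marked, not monotone & $\Theta(n)$
\end{tabular}
\end{center}
The first two differ only in the names of the letters. The cycles of the pair graph have $\{p,q\}=\{a,c\}$ for the first and $\{p,q\}=\{a,b\}$ for the second. The last example shows that reordering a three-letter alphabet can add a linear number of runs.
\end{example}

The classification is effective. We work in the word RAM model, with letters represented by integers polynomially bounded in the input size.

\begin{theorem}\label{thm:algo}
In time $O(\sigma+|\mu|)$ one can decide whether $\mu$ is monotone and which case of Theorem~\ref{thm:main} applies.
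\end{theorem}
\begin{proof}
After linear-time preprocessing of a text, the longest common prefix or suffix of two of its factors can be found in constant time~\cite{Farach,BFC}.

Let $\mu(c_0)$ be a shortest non-empty image (if there is none, $\mu$ is cyclic). For every non-empty $\mu(c)$, compare the last $2|\mu(c)|$ letters of $\cdots\mu(c)\mu(c)$ and $\cdots\mu(c_0)\mu(c_0)$. By the theorem of Fine and Wilf, $\mu$ is cyclic if and only if no mismatch is found. An acyclic erasing morphism is not monotone, by Lemma~\ref{lem:inj}. In the remaining case, the earliest mismatch gives the number of steps leading to $\bar\mu$. We replace $\mu$ by $\bar\mu$ and inspect the last letters of the images.

Next apply Lemma~\ref{lem:test}, for the order of $\Gamma$ and for its reverse. To compare $\mu(a_i)B$ with $\mu(a_{i+1})A$, read $\max(|\mu(a_i)|,|\mu(a_{i+1})|)$ letters directly. What remains is a suffix of $B$ and a suffix of $A$, which are equal if they agree on $|\mu|$ letters. So one query on prefixes of $A$ and $B$ of length $2|\mu|$ finishes the comparison.

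Finally, let $\mu$ be right-marked. We find the cycles of $G$ without building $G$. Call a vertex an \emph{anchor} if one of its states is $0$. There are fewer than $2|\mu|$ anchors, and every cycle contains one. Take an anchor whose other state is $s=(c,j)$. Going backwards, the coordinate at $0$ must enter the petal of the letter $c'$ whose image ends with $\lambda(s)$, if there is one. A previous anchor is reached exactly when $j\ne|\mu(c')|$ and the shorter of the words $\mu(c)[0]\cdots\mu(c)[j-1]$ and $\mu(c')$ is a suffix of the other. One query decides this and identifies that anchor.

We obtain a partial function on the anchors whose cycles correspond to those of $G$. In linear time we list these cycles, together with the petals used by each coordinate, and apply Lemma~\ref{lem:extremal}.
\end{proof}

\section{Characterization of bounded multiplicative sensitivity}\label{sec:mult}

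For a monotone morphism, the rows of each single state are well behaved, but rows of different states may interleave in a complicated way. The next proof counts these interleavings in two ways. Moving every row back by one position leaves the set of rows unchanged. This move undoes the interleavings between rows with different letters, and it can create only $O(r(w))$ new ones.

\begin{proposition}\label{prop:mupper}
If $\mu$ is monotone, then $r(\mu(w))\le(|\mu|^3+1)\,r(w)$ for every $w\in\Sigma^+$.
\end{proposition}
\begin{proof}
The cyclic case is trivial, so we may assume that $\mu$ is acyclic and increasing. Put $m=r(w)$. The aligned rows of $\mu(w)$ are sorted as the rows of $w$. So we can partition $\Gamma^\omega$ into $m$ intervals such that aligned rows with contents in the same interval come from the same run of $\bwt(w)$.

The \emph{predecessor} of row $i$ is row $i-1$. For each interval $I$ and each state $s$, all rows of state $s$ with content in $I$ have the same letter $\lambda(I,s)$, and their predecessors have the same state $f(I,s)$. (If there is no such row, define both arbitrarily.) Let $R_s$ be the set of contents of the rows of state $s$. Every row is the predecessor of exactly one row, so for each $c\in\Gamma$ and each state $t$,
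\begin{equation}\label{eq:lf}
R_t\cap cI=\bigcup_{s\,:\ \lambda(I,s)=c,\ f(I,s)=t}c\,(R_s\cap I).
\end{equation}

For finite sets $X,X'\subseteq\Gamma^\omega$, let $\alt(X,X')$ be the largest $k$ for which there is a chain $x_1<x_1'<\dots<x_k<x_k'$ with $x_i\in X$ and $x_i'\in X'$. This function is subadditive under unions in each argument. It is unchanged when the same letter is prepended to all words. For a partition of $\Gamma^\omega$ into $m'$ intervals $J$, each cut separates at most one pair $x_i,x_i'$ of a chain, so
\begin{equation}\label{eq:cut}
\sum_J\alt(X\cap J,X'\cap J)\le\alt(X,X')\le m'+\sum_J\alt(X\cap J,X'\cap J).
\end{equation}

Let $\Phi=\sum_{s,s'}\alt(R_s,R_{s'})$, summed over all ordered pairs of states, equal or not. Write $\kappa(I,s,s')=\alt(R_s\cap I,R_{s'}\cap I)$. Apply the first inequality of~\eqref{eq:cut} to the $m$ intervals $I$. Apply the second to the $|\Gamma|m$ intervals $cI$, and then use~\eqref{eq:lf} and subadditivity. This gives
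\[\sum_{I,s,s'}\kappa(I,s,s')\ \le\ \Phi\ \le\ |\mu|^2|\Gamma|\,m+\sum_{\substack{I,s,s'\\\lambda(I,s)=\lambda(I,s')}}\kappa(I,s,s').\]
Hence the terms $\kappa(I,s,s')$ with $\lambda(I,s)\ne\lambda(I,s')$ sum to at most $|\mu|^3m$.

At most $m-1$ changes of $\bwt(\mu(w))$ occur between different intervals. Every other change consists of contents $x<x'$ in one interval $I$, of states $s$ and $s'$ with $\lambda(I,s)\ne\lambda(I,s')$. For fixed $(I,s,s')$ these pairs form a strictly increasing chain, because equal contents have equal letters. So there are at most $\kappa(I,s,s')$ of them, and $r(\mu(w))\le m+|\mu|^3m$.
\end{proof}

For the converse we use a Fibonacci word with an end marker, as in~\cite{Giuliani} and in the ternary example of~\cite{FRSU25}. Lemma~\ref{lem:transfer} carries it to every non-monotone morphism.

\begin{proposition}\label{prop:mlower}
If $\mu$ is not monotone, then $MS_\mu(n)=\Omega(\log n)$.
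\end{proposition}
\begin{proof}
Rename the letters $1,2,3$ of $\Delta$ as $\$,a,b$. Then $\$<a<b$, and the reverse of $\prec$ is the order in which $a$ is least and $\$$ is greatest. Define
\[A_0=a,\qquad B_0=b,\qquad B_{j+1}=A_jB_j,\qquad A_{j+1}=A_jB_{j+1}.\]
By induction $A_j\ll B_j$, and both are Lyndon words. For $k\ge1$, the word $B_k$ is the image of $b$ under the $k$th power of the Sturmian morphism $(aab,ab)$. Such an image has exactly two BWT-runs (see~\cite{MRS} and~\cite[Section~2]{FRSU25}). By Lemma~\ref{lem:pad}, the word $D=\$B_kB_k$ has $r(D)\le6$.

Let $t_j=B_1\cdots B_j$, with $t_0=\varepsilon$. Then $A_j=at_j$, so $B_{j+1}=at_jB_j$. Moreover $B_{j+1}$ ends with $bt_j$, by induction, because $B_{j+2}=A_jB_{j+1}B_{j+1}$. For $j<k$ the word $B_{j+1}$ is a suffix of $B_k$, so $at_jB_j$ and $bt_j\$$ are factors of $D^\omega$. Since $t_{j+1}=t_jA_jB_j$, in the reverse of $\prec$ we have
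\[t_{j+1}\$\ \ll\ t_jB_j\ \ll\ t_j\$.\]
By~\eqref{eq:sub}, $r_\prec(D)\ge2k$.

The morphism $\mu$ is acyclic and $\sigma\ge3$. Take $\psi$ from Lemmas~\ref{lem:triple} and~\ref{lem:transfer}, and let $w=\psi(D)$. Then $|w|=O(3^k)$ and $r(\mu(w))\ge2k$, while $r(w)=O(1)$ by Proposition~\ref{prop:mupper} applied to $\psi$. Lemma~\ref{lem:pad} gives the bound for all large $n$.
\end{proof}

\begin{theorem}\label{thm:mult}
A morphism $\mu$ has bounded multiplicative sensitivity if and only if it is monotone. In that case $MS_\mu(n)\le|\mu|^3+1$, and otherwise $MS_\mu(n)=\Omega(\log n)$.
\end{theorem}

\section{Conclusions and future work}\label{sec:final}

The additive BWT-run sensitivity of a morphism has one of three orders of growth, and a linear-time test tells which. On more than two letters, preserving primitivity is still necessary for an acyclic morphism to have bounded additive sensitivity, but it is no longer sufficient. Boundedness of the multiplicative sensitivity depends only on monotonicity.

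We have not determined the order of growth of $MS_\mu$ when it is unbounded, and we do not know whether the bound $\Omega(\log n)$ is tight. For string reversal, the corresponding bounds reported in~\cite{Bannai} are $\Omega(\log n)$ and $O(\log^2n)$. We have also made no attempt to optimize the dependence on $\mu$. Computing the exact value of $\sup_nAS_\mu(n)$ in the bounded case is a natural next problem.

\appendix
\section{Proofs of Lemmas~\ref{lem:pad} and~\ref{lem:db}}

\begin{proof}[Proof of Lemma~\ref{lem:pad}]
The first claim is trivial if $j=0$ or $L=a$. Otherwise $L$ does not end with $a$. Let $y=L^\omega$ and $y'=(a^jLL)^\omega$, and let $a^h$ be the longest power of $a$ that is a prefix of $L$. Since $y$ is the least of its suffixes, $a^{h+1}$ does not occur in $LL$. Hence the $j$ rows that start inside $a^j$ come before all the others. In particular $y'<xy'$ for every non-empty suffix $x$ of $LL$. The letters of these $j$ rows form at most two runs.

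The other rows have contents $ty'$, where $t$ is a non-empty suffix of $LL$. The corresponding rows of $LL$ have contents $ty$. We claim that $ty<t'y$ implies $ty'<t'y'$. This is clear if $t$ and $t'$ diverge. We cannot have $t=t'x$, because $xy\ge y$. So in the remaining case $t'=tx$ with $x\ne\varepsilon$, and the claim follows from $y'<xy'$. These rows therefore spell $\bwt(LL)$, except that the letter of the row with $t=LL$ becomes $a$. This adds at most two runs, so $r(a^jLL)\le r(L)+4$.

For the second claim, let $L$ be the Lyndon word such that $w$ is conjugate to a power of $L$, and take $w'=a_1^{\,n-2|L|}LL$. Then $r(w')\le r(w)+4$. The word $\mu(w')$ contains $\mu(L)\mu(L)$. So it contains every rotation of $\mu(L)$ preceded by the last letter of that rotation. Distinct rotations diverge, and~\eqref{eq:sub} gives $r(\mu(w'))\ge r(\mu(L))=r(\mu(w))$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:db}]
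Any choice of permutations $\pi_v$ of $\Delta$, for $v\in\Delta^{k-1}$, defines a permutation $F$ of $\Delta^k$ by $F(vd)=\pi_v(d)\,v$. If $F$ is a single cycle, it spells a circular word of length $N$ in which every $vd\in\Delta^k$ occurs exactly once and is preceded by $\pi_v(d)$. Under any order of $\Delta$, the BWT of this word lists the letters $\pi_v(d)$ in the lexicographic order of the words $vd$.

Start with $\pi_v(d)=4-d$ if $v$ ends with $2$, and $\pi_v(d)=d$ otherwise. For the orders $<$ and $\prec$, the lists of letters $\pi_v(d)$ are then exactly the two words in the statement. A cycle of $F$ of length $\ell$ is determined by the circular word of length $\ell$ that it spells. So $F$ has at most $\sum_{\ell\le k/2}3^\ell+2N/k=O(N/k)$ cycles.

If $F$ has more than one cycle, then some words $vd$ and $vd'$ lie on different cycles. Otherwise a cycle containing $vd$ would contain $cv$ for every letter $c$, and hence all of $\Delta^k$. Exchanging the values $\pi_v(d)$ and $\pi_v(d')$ merges the two cycles and alters two letters in each list. After $O(N/k)$ exchanges a single cycle remains, and we let $D_k$ be the word it spells.

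The two periodic words in the statement have $7$ and $9$ changes per period, which gives the values of $r(D_k)$ and $r_\prec(D_k)$.
\end{proof}

\end{document}
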